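\documentclass[11pt,a4paper]{article}
\usepackage{mathptmx,a4wide,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Tangent-point energies of curves via the secant map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the three main theorems of Strzelecki and von der Mosel on the tangent-point energy $\E_q$ of a closed rectifiable curve in $\R^n$. If the energy is finite for some $q\ge2$, the image of the curve is a one-dimensional manifold. For $q>2$ an injective arclength parametrization is of class $C^{1,1-2/q}$, and two such curves are ambient isotopic once their Hausdorff distance lies below an explicit bound given by their energies. We view $\E_q$ as a $q$-Dirichlet integral of the unit secant, which is a function of two variables. The regularity theorem is then Morrey's inequality on a triangle, and the manifold theorem comes from the Courant--Lebesgue argument at a triple junction. The isotopy is the identity plus a contraction.

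\medskip
\centering{Mathematics Subject Classification (2020): 28A75, 46E35, 53A04, 57K10}
\end{abstract}

\section{Introduction}

Picture two surveyors on a closed trail, one of whom keeps a telescope pointed at the other. When either of them takes a step, the telescope has to turn. Suppose that its rate of turning is square integrable over all pairs of positions. Can the trail have a fork? Near a fork the two could trade places within an arbitrarily small region, and the telescope would have to swing through half a turn while they do so. This is too expensive, so there is no fork. If a higher power of the rate is integrable, then the line of sight depends H\"older continuously on the two positions, even as the surveyors meet, and at that moment it is the tangent of the trail.

The rate in question is the integrand of a well-known knot energy. Let $\Gamma\colon S_L=\R/L\Z\to\R^n$ be an arclength parametrization, that is, a Lipschitz map with $|\Gamma'|=1$ a.e. It need not be injective. Write $\gamma=\Gamma(S_L)$ for its image and $\ell(s)=\Gamma(s)+\R\Gamma'(s)$ for its tangent lines. The circle that touches $\ell(s)$ at $\Gamma(s)$ and passes through $\Gamma(t)$ has radius
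\[
r(s,t)=\frac{|\Gamma(t)-\Gamma(s)|^2}{2\dist(\Gamma(t),\ell(s))}\in(0,\infty],
\]
defined for almost all $(s,t)$. The \emph{tangent-point energy}, proposed in this generality by Gonzalez and Maddocks \cite{GM}, is
\[
\E_q(\Gamma)=\int_0^L\!\!\int_0^L\frac{ds\,dt}{r(s,t)^q}.
\]
The following three results are Theorems 1.1--1.3 of Strzelecki and von der Mosel \cite{SvdM}. Our contribution lies in their proofs.

\begin{theorem}[Manifold property]\label{thm:mfd}
Let $q\ge2$ and $\E_q(\Gamma)<\infty$. Then $\gamma$, with the topology inherited from $\R^n$, is a one-dimensional topological manifold, possibly with boundary.
\end{theorem}

Being compact and connected, $\gamma$ is therefore homeomorphic to a circle or to a closed interval. Above the scale-invariant exponent $q=2$ the energy also controls the knot type. For $q>2$ we put
\[
\lambda:=1-\frac2q .
\]

\begin{theorem}[Isotopy]\label{thm:iso}
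Let $q>2$, and let $\Gamma_i\colon S_{L_i}\to\R^n$, $i=1,2$, be injective arclength parametrizations with finite $\E_q$-energy. If their images satisfy
\[
\dist_H(\gamma_1,\gamma_2)<\delta(q)\max\{\E_q(\Gamma_1),\E_q(\Gamma_2)\}^{-\frac1{q-2}},
\qquad \delta(q):=\frac1{150}\Bigl(\frac{\lambda}{60}\Bigr)^{1/\lambda},
\]
then $\gamma_1$ and $\gamma_2$ are ambient isotopic.
\end{theorem}

Here $\dist_H$ is the Hausdorff distance. The proof in \cite{SvdM} is carried out in $\R^3$, whereas the one below works in every dimension. Both rest on a regularity estimate.

\begin{theorem}[Regularity]\label{thm:reg}
Let $q>2$, and let $\Gamma$ be injective with $\E_q(\Gamma)<\infty$. Then $\Gamma\in C^{1,1-2/q}(S_L,\R^n)$, and for all $u<v\le u+L$
\begin{equation}\label{eq:reg}
|\Gamma'(u)-\Gamma'(v)|\le\frac{2q}{q-2}\left(\int_u^v\!\!\int_u^v\frac{ds\,dt}{r(s,t)^q}\right)^{1/q}|u-v|^{1-2/q}.
\end{equation}
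\end{theorem}

In \cite{SvdM} this inequality is obtained with an unspecified constant, for $|u-v|$ small in terms of the energy and the diameter. No such restriction is needed here.

The original proofs start from a decay estimate for Jones' $\beta$-numbers. Theorem~\ref{thm:mfd} is derived from it by Zorn's lemma and an induction over shrinking tubes. Theorem~\ref{thm:reg} takes an iteration with cones, which yields the exponent $(q-2)/(q+4)$, and then a bootstrap. Theorem~\ref{thm:iso} is reduced to elementary moves between inscribed polygons. A faster route to the H\"older estimate and to a bi-Lipschitz bound, through fractional Sobolev spaces, was found by Blatt \cite{B} and by Blatt and Reiter \cite[Section~2]{BR}. It applies to curves already known to be injective and of class $C^1$; for general curves \cite{BR} returns to the $\beta$-numbers. The study of scale-invariant energies in \cite{BRSV} also adapts the method of \cite{SvdM}. Further isotopy criteria in terms of the Hausdorff distance can be found in \cite{SSvdM,KSvdM,BGRvdM}.

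We work instead with the \emph{secant map}, or Gauss map,
\[
G(s,t)=\frac{\Gamma(t)-\Gamma(s)}{|\Gamma(t)-\Gamma(s)|},
\qquad\text{for which}\qquad |\partial_sG|=\frac1{2r(s,t)},\quad |\partial_tG|=\frac1{2r(t,s)}.
\]
This identity is not new. D\"ohrer and Dohmen \cite{DD}, who attribute it to Blatt (see \cite[Section~5]{V}), use it to prove that circles minimize tangent-point energies. We have not seen it applied to the three theorems above. Its advantage is that $G$ is locally Lipschitz wherever $\Gamma(s)\ne\Gamma(t)$, however rough $\Gamma'$ may be. Two classical tools for Sobolev functions in the plane, the Courant--Lebesgue argument and Morrey's inequality, thus apply directly to a curve that is merely rectifiable.

Section~\ref{sec:secant} contains the identity and a lemma that deals with non-injective parametrizations. Theorems~\ref{thm:mfd}, \ref{thm:reg} and \ref{thm:iso} are proved in Sections~\ref{sec:mfd}, \ref{sec:reg} and \ref{sec:iso}, respectively. Apart from basic real analysis we quote only Kirszbraun's extension theorem, and in $\R^3$ even that can be replaced by a formula. The auxiliary $\beta$-number criterion \cite[Theorem~1.4]{SvdM} is neither used nor reproved, and for the optimality of the exponent $\lambda$ we refer to \cite[Section~6]{SvdM}.

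\subsection*{Notation}
Maps on $S_L$ are identified with $L$-periodic maps on $\R$, and $|s-t|_L$ is the distance on $S_L$. We write $|M|$ for Lebesgue measure and $\osc_M f=\sup_{z,w\in M}|f(z)-f(w)|$. An \emph{arc} is an injective arclength parametrization $\alpha\colon[0,a]\to\R^n$ with $a>0$, or its image. It satisfies $\Hm^1(\alpha(M))=|M|$ for Borel sets $M\subset[0,a]$. The image of a rectifiable path joining two distinct points contains an arc joining them: by the Arzel\`a--Ascoli theorem it contains a shortest such path, and a shortest path has no loops.

\section{Derivatives of the secant map}\label{sec:secant}

Given two curves $\alpha,\beta$ parametrized by arclength, with tangent lines $\ell_\alpha(s)$ and $\ell_\beta(t)$, we set
\[
G(s,t):=\frac{\beta(t)-\alpha(s)}{|\beta(t)-\alpha(s)|},\qquad g:=|\partial_sG|+|\partial_tG|
\]
on the set where $\alpha(s)\ne\beta(t)$. On this set $G$ is locally Lipschitz.

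\begin{lemma}\label{lem:secant}
If $\alpha(s)\ne\beta(t)$, and if $\alpha'(s)$ and $\beta'(t)$ exist and are unit vectors, then $G$ is differentiable at $(s,t)$ and
\begin{equation}\label{eq:g}
g(s,t)=\frac{\dist(\beta(t),\ell_\alpha(s))+\dist(\alpha(s),\ell_\beta(t))}{|\beta(t)-\alpha(s)|^2}.
\end{equation}
If a segment $[z,w]$ in the domain of $G$ is parallel to neither coordinate axis, then
\begin{equation}\label{eq:segment}
|G(z)-G(w)|\le\max_{j=1,2}|z_j-w_j|\int_0^1 g\bigl(z+\theta(w-z)\bigr)\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
The differential of $p\mapsto p/|p|$ is $1/|p|$ times the orthogonal projection onto $p^\perp$. Let $p=\beta(t)-\alpha(s)$, and let $\omega$ be the angle between $p$ and $\alpha'(s)$. Then $|\partial_sG|=\sin\omega/|p|$, while $\dist(\beta(t),\ell_\alpha(s))=|p|\sin\omega$. The same computation for $\partial_tG$ gives \eqref{eq:g}. Along a segment as in the statement, $G$ is Lipschitz and the hypotheses of the first assertion hold at almost every point. Hence \eqref{eq:segment} follows from the chain rule.
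\end{proof}

For $\alpha=\beta=\Gamma$, formula \eqref{eq:g} and the convexity of $x\mapsto x^q$ give
\begin{equation}\label{eq:gq}
g(s,t)^q\le\frac12\bigl(r(s,t)^{-q}+r(t,s)^{-q}\bigr).
\end{equation}
For Theorem~\ref{thm:mfd} we need a similar bound for arcs in $\gamma$, which $\Gamma$ may cover in any order and any number of times.

\begin{lemma}\label{lem:arcs}
For any two arcs $\alpha,\beta\colon[0,a]\to\gamma$ we have $\int_0^a\int_0^a g^2\,ds\,dt\le\E_2(\Gamma)$.
\end{lemma}

\begin{proof}
Let $\varphi(s):=\min\{\tau\in[0,L]:\Gamma(\tau)=\alpha(s)\}$. This function is lower semicontinuous, hence Borel, and $\Gamma\circ\varphi=\alpha$. Since $\Gamma$ is $1$-Lipschitz, every Borel set $M\subset[0,L]$ satisfies
\begin{equation}\label{eq:push}
|\varphi^{-1}(M)|=\Hm^1\bigl(\alpha(\varphi^{-1}(M))\bigr)\le\Hm^1(\Gamma(M))\le|M| .
\end{equation}
In particular, for a.e.\ $s$ both $\alpha'(s)$ and $\Gamma'(\varphi(s))$ exist and are unit vectors. If they are not parallel, then
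\[
\alpha(s+\xi)-\Gamma(\varphi(s)+\zeta)=\xi\alpha'(s)-\zeta\Gamma'(\varphi(s))+o(|\xi|+|\zeta|)
\]
is nonzero for small $(\xi,\zeta)\neq(0,0)$, so $(s,\varphi(s))$ is an isolated point of $\{(\sigma,\tau):\alpha(\sigma)=\Gamma(\tau)\}$. A planar set has at most countably many isolated points. Thus $\ell_\alpha(s)=\ell(\varphi(s))$ for a.e.\ $s$.

Define $\psi$ from $\beta$ in the same way. By \eqref{eq:g},
\[
g(s,t)^2\le\frac12\bigl(r(\varphi(s),\psi(t))^{-2}+r(\psi(t),\varphi(s))^{-2}\bigr)\qquad\text{a.e.}
\]
By \eqref{eq:push} the image of Lebesgue measure under $\varphi$ is at most Lebesgue measure, and likewise for $\psi$. Integration gives the claim.
\end{proof}

\section{Finite energy excludes branching}\label{sec:mfd}

A \emph{triple junction} consists of three arcs which have a common endpoint and are otherwise pairwise disjoint. Two points on a triple junction can be interchanged without colliding, a familiar fact about configuration spaces of graphs \cite{AG}. We combine it with the Courant--Lebesgue argument.

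\begin{proposition}\label{prop:triple}
If $\E_2(\Gamma)<\infty$, then $\gamma$ contains no triple junction.
\end{proposition}

\begin{proof}
Suppose that $\alpha_1,\alpha_2,\alpha_3\colon[0,a]\to\gamma$, shortened to a common length, form a triple junction with $\alpha_i(0)=x$. For $i\ne j$ let $G_{ij}$ and $g_{ij}$ be associated with the pair $\alpha_i,\alpha_j$; the map $G_{ij}$ is defined on $[0,a]^2\setminus\{(0,0)\}$. Fix $h\in(0,a)$ and put $e_i:=(\alpha_i(h)-x)/|\alpha_i(h)-x|$. Then $G_{ij}(h,0)=-e_i$ and $G_{ij}(0,h)=e_j$, so \eqref{eq:segment} yields
\[
|e_i+e_j|\le\int_0^h g_{ij}(s,h-s)\,ds .
\]
Since $2e_1=(e_1+e_2)-(e_2+e_3)+(e_3+e_1)$, it follows that
\[
2\le\int_0^h(g_{12}+g_{23}+g_{31})(s,h-s)\,ds,
\]
and by the Cauchy--Schwarz inequality
\[
\frac4{3h}\le\int_0^h(g_{12}^2+g_{23}^2+g_{31}^2)(s,h-s)\,ds .
\]
Integrate over $h\in(0,a)$. The left-hand side gives $+\infty$, whereas the right-hand side gives at most $3\E_2(\Gamma)$ by Lemma~\ref{lem:arcs}.
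\end{proof}

What remains is a special case of the classical fact that a nondegenerate Peano continuum without simple triods is homeomorphic to an interval or a circle (cf.\ \cite{N}). We give a direct argument.

\begin{proof}[Proof of Theorem~\ref{thm:mfd}]
By H\"older's inequality $\E_2(\Gamma)<\infty$. Fix $x\in\gamma$. As $\gamma$ is not a single point, $x$ lies on some arc $A\subset\gamma$. If possible, choose $A$ so that $x$ is not one of its endpoints. It suffices to show that $A$ is a neighbourhood of $x$ in $\gamma$, for then $x$ has an open neighbourhood in $\gamma$ homeomorphic to an open or half-open interval.

If it is not, there are points $\Gamma(s_k)\notin A$ converging to $x$. We may assume that $s_k\to s$, so that $\Gamma(s)=x$. Follow $\Gamma$ from $s_k$ towards $s$ until it first meets $A$, at a point $z_k$. Then $|z_k-x|\le|s_k-s|\to0$, and the path just traced contains an arc $B_k$ from $\Gamma(s_k)$ to $z_k$ with $B_k\cap A=\{z_k\}$.

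Each $z_k$ must be an endpoint of $A$, since otherwise $B_k$ and the two parts of $A$ on either side of $z_k$ would form a triple junction. There are only two endpoints, so $z_k=x$ for large $k$. Thus $x$ is an endpoint of $A$, but not of the arc $A\cup B_k$. This contradicts the choice of $A$.
\end{proof}

\section{H\"older continuity of the tangent}\label{sec:reg}

In this section $q>2$, $\Gamma$ is injective on $S_L$, and $\E_q(\Gamma)<\infty$. We take $\alpha=\beta=\Gamma$, so that $G$ is locally Lipschitz on the strip
\[
\Omega:=\{(s,t)\in\R^2:s<t<s+L\}.
\]
The next lemma is Morrey's inequality for convex domains. We recall the standard proof (cf.\ \cite[Chapter~7]{GT}) to obtain the constant.

\begin{lemma}\label{lem:morrey}
If $D\subset\Omega$ is nonempty, open, convex and contained in an axis-parallel square of side $h$, then
\[
\osc_D G\le\frac{2h}{\lambda}\left(\frac1{|D|}\int_D g^q\right)^{1/q}.
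\]
\end{lemma}

\begin{proof}
Let $\overline G$ be the mean of $G$ over $D$, and fix $z\in D$. For $0<\theta<1$ the set $D_\theta:=z+\theta(D-z)$ lies in $D$ and has area $\theta^2|D|$. Averaging \eqref{eq:segment} over $w\in D$ and using H\"older's inequality, we find
\[
|G(z)-\overline G|\le h\int_0^1\left(\frac1{|D_\theta|}\int_{D_\theta}g\right)d\theta
\le h\left(\frac1{|D|}\int_Dg^q\right)^{1/q}\int_0^1\theta^{-2/q}\,d\theta .
\]
The last integral equals $1/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $u<v\le u+L$, and put $E(u,v):=\int_u^v\int_u^v r^{-q}\le\E_q(\Gamma)$. The triangle $T:=\{(s,t):u<s<t<v\}\subset\Omega$ has area $(v-u)^2/2$, and $\int_Tg^q\le E(u,v)/2$ by \eqref{eq:gq}. Lemma~\ref{lem:morrey} gives
\[
\osc_T G\le\frac2\lambda\,E(u,v)^{1/q}(v-u)^\lambda .
\]
Let $Z$ be the set, of full measure, where $\Gamma'$ exists and is a unit vector. For $s\in Z$ we have $G(s,t)\to\Gamma'(s)$ as $t\downarrow s$. Hence
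\[
|\Gamma'(s_1)-\Gamma'(s_2)|\le\frac2\lambda\,E(u,v)^{1/q}(v-u)^\lambda\qquad\text{for all }s_1,s_2\in Z\cap(u,v).
\]
As $u$ and $v$ are arbitrary, $\Gamma'|_Z$ is uniformly continuous and extends continuously to $\R$. The Lipschitz map $\Gamma$ is a primitive of this extension, so $\Gamma\in C^1$. Letting $s_1\downarrow u$ and $s_2\uparrow v$ we obtain \eqref{eq:reg}, and with it $\Gamma\in C^{1,\lambda}$.
\end{proof}

\section{Self-avoidance and knot types}\label{sec:iso}

Applied to a square away from the diagonal, Lemma~\ref{lem:morrey} keeps different strands of the curve apart. For $q>2$ and $0<E<\infty$ we fix
\begin{equation}\label{eq:rho}
\eps:=\frac1{30},\qquad\rho:=\Bigl(\frac\lambda{60}\Bigr)^{1/\lambda}E^{-\frac1{q-2}},\qquad\text{so that}\qquad\frac2\lambda E^{1/q}\rho^\lambda=\eps .
\end{equation}

\begin{proposition}\label{prop:chord}
If $\Gamma$ is injective and $\E_q(\Gamma)\le E$, then $L>\rho$ and
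\begin{align}
|\Gamma'(s)-\Gamma'(t)|&\le\eps &&\text{if }|s-t|_L\le\rho,\label{eq:flat}\\
|\Gamma(s)-\Gamma(t)|&\ge\tfrac13\min\{|s-t|_L,\rho\} &&\text{for all }s,t.\label{eq:chord}
\end{align}
\end{proposition}

\begin{proof}
Inequality \eqref{eq:flat} follows from \eqref{eq:reg} and \eqref{eq:rho}. Integrating it, we get
\begin{equation}\label{eq:taylor}
|\Gamma(s+h)-\Gamma(s)-h\Gamma'(s)|\le\eps|h|\qquad\text{for }|h|\le\rho .
\end{equation}
This proves \eqref{eq:chord} for $|s-t|_L\le\rho$. It also shows that $L>\rho$, because $\Gamma(s+L)=\Gamma(s)$.

In the remaining case we may assume that $s+\rho<t<s+L-\rho$. Let $Q$ be the open axis-parallel square of side $\rho$ centred at $(s,t)$. Its closure lies in $\Omega$, and it projects injectively to $S_L\times S_L$. Hence $\int_Qg^q\le E$ by \eqref{eq:gq}, and Lemma~\ref{lem:morrey} yields $\osc_QG\le\eps$. In particular, the unit vectors $G(s\pm\rho/2,t)$ form an acute angle. With $p_\pm:=\Gamma(s\pm\rho/2)$ and $m:=(p_++p_-)/2$, this means that
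\[
0<\langle\Gamma(t)-p_+,\Gamma(t)-p_-\rangle=|\Gamma(t)-m|^2-\tfrac14|p_+-p_-|^2 .
\]
By \eqref{eq:taylor} we have $|p_+-p_-|\ge(1-\eps)\rho$ and $|m-\Gamma(s)|\le\eps\rho/2$. Therefore $|\Gamma(t)-\Gamma(s)|\ge(1-2\eps)\rho/2\ge\rho/3$.
\end{proof}

For the isotopy we use the standard fact that the identity plus a contraction is a homeomorphism. We also use Kirszbraun's theorem \cite[2.10.43]{F}: every Lipschitz map from a subset of $\R^n$ to $\R^n$ extends to all of $\R^n$ with the same Lipschitz constant.

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $E$ be the larger of the two energies. It is positive by \eqref{eq:reg}, since a closed curve cannot have a constant unit tangent. Proposition~\ref{prop:chord} applies to both curves with the same $\rho$, and the hypothesis reads $\dist_H(\gamma_1,\gamma_2)<\eps\rho/5$.

\medskip\noindent\textbf{Step 1. A map into $\gamma_2$ that is close to $\Gamma_1$.}
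Let $N:=\lceil4L_1/\rho\rceil$ and $\eta:=L_1/N$. Since $L_1>\rho$, we have $\rho/5<\eta\le\rho/4$. For $i=0,\dots,N$ put $x_i:=\Gamma_1(i\eta)$ and choose $y_i\in\gamma_2$ with $|y_i-x_i|\le\eps\eta$ and $y_N=y_0$. Then
\[
|y_{i+1}-y_i|\le(1+2\eps)\eta<\rho/3 ,
\]
so by \eqref{eq:chord} the points $y_i$ and $y_{i+1}$ are joined by a piece of $\gamma_2$ of length less than $\rho$. Define $\Phi\colon S_{L_1}\to\gamma_2$ by running through this piece from $y_i$ to $y_{i+1}$ with constant speed $\sigma_i$ during $[i\eta,(i+1)\eta]$.

On that interval, \eqref{eq:flat} bounds the oscillation of $\Phi'$ by $\eps\sigma_i$ and that of $\Gamma_1'$ by $\eps$. Comparing both derivatives with their mean values, we obtain
\[
\Bigl|\Phi'-\frac{y_{i+1}-y_i}{\eta}\Bigr|\le\eps\sigma_i,\qquad
\Bigl|\Gamma_1'-\frac{x_{i+1}-x_i}{\eta}\Bigr|\le\eps .
\]
The first inequality implies $(1-\eps)\sigma_i\le1+2\eps$, whence $\sigma_i\le2$. The two mean values differ by at most $2\eps$. Consequently the Lipschitz map $w:=\Phi-\Gamma_1$ satisfies
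\begin{equation}\label{eq:w}
|w'|\le5\eps\quad\text{a.e.},\qquad |w|\le\eps\eta+\tfrac52\eps\eta\le\eps\rho .
\end{equation}

\medskip\noindent\textbf{Step 2. Extension to $\R^n$.}
By \eqref{eq:w} and \eqref{eq:chord},
\[
|w(s)-w(t)|\le5\eps\min\{|s-t|_{L_1},\rho\}\le\tfrac12|\Gamma_1(s)-\Gamma_1(t)| .
\]
Thus $W:=w\circ\Gamma_1^{-1}$ is $\frac12$-Lipschitz on $\gamma_1$. Extend it to a $\frac12$-Lipschitz map $W\colon\R^n\to\R^n$, and set
\[
H_\theta(x):=x+\theta W(x),\qquad\theta\in[0,1].
\]
For each $y$ the contraction $x\mapsto y-\theta W(x)$ has exactly one fixed point, so $H_\theta$ is bijective. Moreover $|H_\theta(x)-H_\theta(x')|\ge\frac12|x-x'|$. Hence $(H_\theta)$ is a continuous family of bi-Lipschitz homeomorphisms of $\R^n$ with $H_0=\mathrm{id}$.

Finally, $H_1(\gamma_1)=\Phi(S_{L_1})$ is a topological circle contained in the topological circle $\gamma_2$. A proper subset of $\gamma_2$ embeds in $\R$ and so contains no circle. Therefore $H_1(\gamma_1)=\gamma_2$.
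\end{proof}

\noindent\textbf{Remark.} For $n=3$ one can avoid Kirszbraun's theorem. Extending each component by the formula $x\mapsto\min_{y\in\gamma_1}\bigl(W_j(y)+\frac12|x-y|\bigr)$ gives a map with Lipschitz constant at most $\sqrt3/2<1$, which is all that Step~2 requires.

\end{document}
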